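\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Duality of Approaching Pseudo-Lines by Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of pseudo-lines is \emph{approaching} if its members are
graphs of functions whose pairwise differences are monotone and surjective.
Felsner, Pilz, and Schnider proved that this class is closed under duality:
approaching arrangements and approaching generalized configurations of points
realize the same simple allowable sequences. Their proof develops a version
of Levi's enlargement lemma and then invokes the double dualization of Goodman
and Pollack. We give a proof that needs neither. Both directions come from one
operation, which transposes the table of heights of the pseudo-lines over the
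points. We also give short self-contained proofs of two more of their results:
\begin{itemize}
\item Some pseudo-line arrangements are not isomorphic to any approaching one.
\item Simple approaching arrangements of $n$ pseudo-lines form
  $2^{\Theta(n^2)}$ isomorphism classes and realize $2^{\Theta(n^2\log n)}$
  allowable sequences.
\end{itemize}
\end{abstract}

\section{Introduction}

Duality lets us move freely between sets of points and arrangements of lines.
For straight lines it is given by a formula. For pseudo-lines it still holds,
but the dual object has to be built by a combinatorial or topological
construction. Felsner, Pilz, and Schnider~\cite{fps} introduced a class
between the two, the arrangements of approaching pseudo-lines, and showed that
it has a duality of its own. We show that this duality is again given by a
formula.

The following view of the straight case is our guide. The height of the line
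$y=sx-b$ over the point $(u,v)$ is $su-b-v$. The same number is the height of
the dual line $y=ux-v$ over the dual point $(s,b)$. Thus, if we record the
heights of some lines over some points in a table, duality transposes the
table. For pseudo-lines, being approaching is an inequality on the $2\times2$
submatrices of this table, and transposition preserves the inequality.

In this paper an \emph{arrangement of pseudo-lines} is a family of continuous
functions $f_1,\dots,f_n\colon\mathbb{R}\to\mathbb{R}$, identified with their
graphs, any two of which have exactly one common point and cross there. These
points are the \emph{vertices}. Indices increase from top to bottom at the far
left. The arrangement is \emph{simple} if each vertex is on only two
pseudo-lines, and \emph{polygonal} if each function has finitely many pieces,
all linear. It is \emph{approaching} if $f_j-f_i$ is non-decreasing and
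surjective for all $i<j$, and \emph{strictly approaching} if these differences
are also strictly increasing. Note that continuous functions with strictly
increasing surjective differences automatically form an arrangement.

Section~\ref{sec_tools} describes the transposition and a small local
perturbation. In Section~\ref{sec_duality} we deduce the duality
theorem~\cite[Thm.~6]{fps}, which is our main objective. Strictness is not
assumed, and no outside result is used. Section~\ref{sec_counting} treats the
results of~\cite{fps} on non-realizability and counting.

\paragraph{Related work.}
Duality for unrestricted pseudo-lines is due to Goodman and
Pollack~\cite{semispaces}. The only earlier proof for approaching pseudo-lines
that we know is the one in~\cite{fps}, and it handles the two directions
differently. From a configuration to an arrangement, it evaluates the
pseudo-lines at the $x$-coordinates of the points~\cite[Lemma~7]{fps}. We take
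this idea, and inequality~\eqref{eq_monge} below, from there. For the
converse, it proves an enlargement lemma for approaching
pseudo-lines~\cite[Lemmas~5, 6 and Thm.~4]{fps}, joins all pairs of crossings,
dualizes, joins all pairs of crossings again, and refers to~\cite{semispaces}
for the correctness of the outcome. Our observation is that, once the
$y$-coordinates of the points are subtracted, the evaluation preserves
incidences for \emph{any} set of points, and so proves the converse as well.

Agarwal and Sharir~\cite{as} dualize arbitrary points and $x$-monotone
pseudo-lines, with the dual points on a horizontal line as here. Their
construction is not concerned with vertical distances. Tables
satisfying~\eqref{eq_monge} are known as inverse Monge matrices, and their
closure under transposition and under adding constants to rows or columns is
standard~\cite{monge}. Kaplan, Mozes, Nussbaum, and Sharir~\cite{kmns} view
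the rows of such a matrix as pseudo-lines.

\section{Transposing and bending}\label{sec_tools}

The first lemma exchanges points and pseudo-lines. For strictly approaching
arrangements, only the first paragraph of its proof is needed.

\begin{lemma}\label{lem_transpose}
  Let $f_1,\dots,f_n$, $n\ge2$, be an approaching arrangement, and let
  $p_g=(x_g,y_g)$, $1\le g\le m$, be points with $x_1<\dots<x_m$. There is a
  strictly approaching polygonal arrangement $f^*_1,\dots,f^*_m$ such that
  $f^*_g$ passes above, through, or below $(k,0)$ according as $f_k$ passes
  above, through, or below~$p_g$.
\end{lemma}
\begin{proof}
  Consider the heights $a_g(k)=f_k(x_g)-y_g$, and put $d_g=a_g-a_{g-1}$ for
  $g\ge2$. Then
  \begin{equation}\label{eq_monge}
    d_g(k+1)-d_g(k)=(f_{k+1}-f_k)(x_g)-(f_{k+1}-f_k)(x_{g-1})\ \ge\ 0 .
  \end{equation}
  Suppose first that all these inequalities are strict. Let $f^*_g$ be the
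  polygonal path through $(1,a_g(1)),\dots,(n,a_g(n))$, with its first and
  last segment extended to infinity. By~\eqref{eq_monge}, all slopes of
  $f^*_g-f^*_{g-1}$ are positive. By summation the same holds for
  $f^*_h-f^*_g$ whenever $g<h$, so this difference is strictly increasing and
  surjective. Since $f^*_g(k)=a_g(k)$, we are done.

  It remains to break ties in~\eqref{eq_monge} while keeping the sign ($+$,
  $0$, or $-$) of every $a_g(k)$. If two pseudo-lines $f_k,f_l$ contain $p_g$,
  then $d_g(k)\ne d_g(l)$, as otherwise they would meet again at $x=x_{g-1}$.
  Hence, starting with $r_1=0$, we can successively choose functions
  $c_g\colon\mathbb{R}\to\mathbb{R}$ such that
  \[
    r_g(k):=r_{g-1}(k)+k+c_g(d_g(k))
  \]
  vanishes whenever $a_g(k)=0$. Replace each $a_g$ by $a_g+\varepsilon r_g$.
  For small $\varepsilon>0$ all signs are kept, and the left side
  of~\eqref{eq_monge} stays positive where it was positive. Where it was zero,
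  the two terms with $c_g$ cancel and it becomes $\varepsilon$. Now the first
  paragraph applies to the new table.
\end{proof}

The second lemma removes unwanted multiple crossings. In the duality theorem
it serves only to meet a general position convention of~\cite{fps}.

\begin{lemma}\label{lem_bend}
  In a strictly approaching polygonal arrangement, a pseudo-line $f_j$ through
  a vertex $v$ can be bent to pass above $v$, or below $v$, so that the
  arrangement stays strictly approaching and polygonal. The crossings that
  $f_j$ had at $v$ move arbitrarily little and end up on only two pseudo-lines
  each. All other crossings stay in place.
\end{lemma}
\begin{proof}
  Let $x_0$ be the $x$-coordinate of $v$. Take $\delta>0$ so small that $v$ is
  the only vertex of $f_j$ over $I=[x_0-\delta,x_0+\delta]$, and add
  $\pm\varepsilon\max(0,\delta-|x-x_0|)$ to $f_j$. The differences $f_l-f_k$,
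  $k<l$, have finitely many slopes, all positive, and for small
  $\varepsilon>0$ these stay positive. Only the crossings of $f_j$ at $v$
  move, and they stay over $I$. Let $w\ne v$ be the new crossing of $f_j$ with
  a pseudo-line $f_i$ through $v$. No third pseudo-line contains $w$: one
  through $v$ meets $f_i$ only in $v$, and one that misses $v$ does not meet
  $f_j$ over~$I$.
\end{proof}

\section{Duality with generalized configurations}\label{sec_duality}

A vertical line moving from left to right meets the pseudo-lines of an
arrangement in a sequence of top-to-bottom orders, leading from $(1,\dots,n)$
to its reverse. This is the \emph{allowable sequence} of the arrangement. It
is \emph{simple} if each step swaps just one adjacent pair. We write a simple
allowable sequence as the list $(e_1,\dots,e_N)$ of the $N=\binom n2$ pairs in
the order in which they are swapped. For $n\le2$ there is only one sequence,
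so let $n\ge3$.

A \emph{generalized configuration} $\mathcal{C}$ consists of points
$p_1,\dots,p_n$ and an arrangement $q_1,\dots,q_N$ that has, for each pair of
the points, one pseudo-line containing these two and none of the others. The
points then have distinct $x$-coordinates, and we number them from left to
right. As in~\cite{fps}, we require every further vertex to be on only two
pseudo-lines. We call $\mathcal{C}$ \emph{approaching} if its arrangement is.
Its allowable sequence is
\[
  \Pi_{\mathcal{C}}=(e_1,\dots,e_N),\qquad e_g=\{k : p_k\in q_g\},
\]
so the pairs are swapped in the top-to-bottom order of their pseudo-lines at
the far left. The sequence of a configuration is thus simple by definition,
and the duality theorem, here as in~\cite{fps}, concerns simple sequences.

\begin{theorem}[{\cite[Thm.~6]{fps}}]\label{thm_duality}
  A simple allowable sequence is realized by an approaching generalized
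  configuration if and only if it is realized by an approaching arrangement.
\end{theorem}
\begin{proof}
  Let $\mathcal{C}$ be an approaching configuration with sequence
  $(e_1,\dots,e_N)$. Apply Lemma~\ref{lem_transpose} to its pseudo-lines and
  its points. We get an approaching arrangement $q^*_1,\dots,q^*_n$ in which
  $q^*_k$ contains $(g,0)$ exactly if $k\in e_g$. So the pair $e_g$ crosses at
  $x=g$, and the arrangement has the sequence $(e_1,\dots,e_N)$.

  Let $f_1,\dots,f_n$ be an approaching arrangement with sequence
  $(e_1,\dots,e_N)$. Apply Lemma~\ref{lem_transpose} to its pseudo-lines and
  its $N$ vertices. We get a strictly approaching polygonal arrangement
  $f^*_1,\dots,f^*_N$ in which $f^*_g$ contains $p_k:=(k,0)$ exactly if
  $k\in e_g$. While some vertex other than $p_1,\dots,p_n$ is on three or more
  pseudo-lines, apply Lemma~\ref{lem_bend} to it. This keeps the incidences
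  with the $p_k$ and lowers the number of concurrent triples. We end with an
  approaching configuration with sequence $(e_1,\dots,e_N)$.
\end{proof}

The first half of the proof also shows that $\Pi_{\mathcal{C}}$ is indeed an
allowable sequence, so this needs no separate argument. Moreover, both
realizations come out strictly approaching, with the crossings, respectively
the points, at consecutive integers on the $x$-axis.

\section{An obstruction and two counts}\label{sec_counting}

Two simple arrangements are \emph{isomorphic} if, for every $k$, the $k$th
pseudo-line meets the others in the same left-to-right order in both. This is
the usual combinatorial form of the isomorphism of marked arrangements used
in~\cite{fps}; see~\cite{sweeps}.

In~\cite{fps}, non-realizability is reduced to a result of
Asinowski~\cite{asinowski} on two permutations of six straight lines, and each
permutation is then enforced by a wedge of two more pseudo-lines. We keep this
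type of example and the wedges, and replace the reduction and the cited result
by one monotone function.

\begin{theorem}[{\cite[Cor.~1 and~2]{fps}}]
  Some simple allowable sequence on six elements is not realized by an
  approaching arrangement. Some simple arrangement of ten pseudo-lines is not
  isomorphic to an approaching one.
\end{theorem}
\begin{proof}
  Let $\pi_1=(4,1,2,5,6,3)$ and $\pi_2=(5,4,1,6,3,2)$. The inversions
  $41,42,43,53,63$ of $\pi_1$ are inversions of $\pi_2$. On four vertical
  lines, mark points at generic heights in the top-to-bottom orders
  $(1,\dots,6)$, $\pi_1$, $\pi_2$, $(6,\dots,1)$. Joining equal labels by
  segments and continuing horizontally gives an arrangement whose allowable
  sequence is simple and contains $\pi_1$ and $\pi_2$.

  Suppose that an approaching arrangement shows both orders. Then $\pi_1$
  occurs to the left of $\pi_2$, as the pair $4,5$ shows. The function
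  \[
    F=(f_2-f_1)+(f_4-f_3)+(f_6-f_5)
  \]
  is non-decreasing. But $F=(f_4-f_1)+(f_2-f_5)+(f_6-f_3)>0$ at $\pi_1$, and
  $F=(f_4-f_5)+(f_6-f_1)+(f_2-f_3)<0$ at $\pi_2$, a contradiction.

  For $r=1,2$, choose a point $w_r$ above the six curves on the vertical line
  of $\pi_r$, and add a rising and a falling straight line through it. Make
  these so steep that they cross each of the six curves once, within a
  vertical strip around $w_r$ in which no two of the six cross. Generic
  choices give a simple arrangement. In any isomorphic arrangement, each of
  the six meets the rising pseudo-line to the left of the vertex $w_r$ and the
  falling one to the right of it. So on reaching the vertical line through
  $w_r$, it has crossed the same members of the six as in our drawing. Hence
  both $\pi_1$ and $\pi_2$ occur, and the arrangement is not approaching.
\end{proof}

For the lower bounds, \cite{fps} adapts a grid construction from
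Matou\v{s}ek's book~\cite{matousek}, using a family of parabolas. With
Lemma~\ref{lem_bend} no adaptation is needed, because lines with distinct
slopes are strictly approaching and can be bent directly. Note that raising
$f_j$ at a vertex moves its crossing with $f_i$ to the left if $i<j$ and to
the right if $i>j$. Lowering it has the opposite effect.

The other ingredients of the next proof are classical. Resolving triple points
independently is the standard source of many
arrangements~\cite{matousek}, the cubic comes from the orchard
problem~\cite{orchard}, and the encoding is Felsner's~\cite{felsner}. For
unrestricted pseudo-lines, the exponent $n^2/8$ goes back to Goodman and
Pollack~\cite{sorting}.

\begin{theorem}[{cf.~\cite[Thm.~7]{fps}}]
  The number of isomorphism classes of simple approaching arrangements of $n$
  pseudo-lines is at least $2^{n^2/8-O(n)}$ and at most $2^{n(n-1)}$.
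\end{theorem}
\begin{proof}
  Take the lines $y=kx-k^3$ for the $n$ integers $-n/2<k\le n/2$. The lines
  through a point $(x,y)$ correspond to roots of $t^3-xt+y$. So no four are
  concurrent, and three are concurrent exactly if their slopes sum to zero.
  The triples $\pm\{a,b,-a-b\}$ with $0<a<b$ and $a+b<n/2$ give $n^2/8-O(n)$
  triple points. At every triple point, use Lemma~\ref{lem_bend} to raise or
  lower the line of middle slope. The result is simple and approaching. Each
  choice decides in which order the bent line meets the other two, so
  different choices give non-isomorphic arrangements.

  For the upper bound, sweep a simple arrangement, performing simultaneous
  swaps in any order. For each pseudo-line, record whether it moves up or down
  at each of its $n-1$ swaps. Suppose that at some stage $a$ is directly above
  $b$, the next move of $a$ is down, and the next move of $b$ is up. Then the
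  first remaining swap that involves $a$ or $b$ exchanges these two. It
  commutes with the remaining swaps before it, so we may perform it at once
  without changing the order of crossings along any pseudo-line. Such a pair
  exists as long as swaps remain, since the next swap is one. Thus the
  $n(n-1)$ recorded bits determine the isomorphism class.
\end{proof}

\begin{theorem}[{\cite[Thm.~8]{fps}}]
  Approaching arrangements of $n$ pseudo-lines realize $2^{\Theta(n^2\log n)}$
  allowable sequences.
\end{theorem}
\begin{proof}
  A sequence is determined by the step at which each pair is swapped, so there
  are at most $N^N$ sequences. For the lower bound take the lines $y=kx-k^2$,
  $1\le k\le n$. Lines $i$ and $j$ cross at $(i+j,ij)$. So the arrangement is
  simple and has $\lfloor(s-1)/2\rfloor$ vertices on the line $x=s$, for
  $3\le s\le n$. Go through these vertices in any order, and use
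  Lemma~\ref{lem_bend} to move each to the left, by less than $1$ and by less
  than its predecessor. They now occur from left to right in the chosen order.
  This yields $\prod_{s=3}^n\lfloor(s-1)/2\rfloor!=2^{\Omega(n^2\log n)}$
  sequences, all realized by simple arrangements.
\end{proof}

\section{Conclusion}

For approaching pseudo-lines, as for straight lines, duality is the
transposition of a table of heights. The linear programming test of~\cite{fps}
and the results there on flips, triangles, and pseudo-planes do not depend on
duality, and we have not treated them. One question raised by our proof
concerns the number of bends. Before multiple crossings are removed, each
pseudo-line of the configuration in Theorem~\ref{thm_duality} has at most
$n-2$ of them. We do not know whether a linear number is ever necessary.

\end{document}
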